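\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}
\title{Strict stability of calibrated cones by direct estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dimler and Lee on the strict stability of special Lagrangian cones. For $n\ge5$ it consists of one integration by parts and the Cauchy--Schwarz inequality, and it gives the optimal constant. For $n=4$ we add the Poincar\'e inequality on the link. The accompanying claim that all coassociative cones are strictly stable is false. We prove the criterion that replaces it, and an optimal estimate for the Lawson--Osserman cone.
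\end{abstract}

\maketitle

\section{Introduction}

Consider a minimal cone $C\subset\mathbb{R}^m$ of dimension $n$ with smooth compact link $\Sigma$. Write $Q$ for its second variation of area and $r$ for the distance to the vertex. Stability means that $Q\ge0$ on compactly supported normal fields. Strict stability asks for a Hardy inequality $Q(V,V)\ge c\int_C|V|^2r^{-2}$ with $c>0$. A calibration guarantees the first property, but not the second.

Since the work of Simons, this question has been treated through the spectrum of the Jacobi operator on the link (\cite{CHS,Si}). Dimler and Lee \cite{DL} proved in this way that a special Lagrangian cone is strictly stable if $n\ge5$, or if $n=4$ and $\Sigma$ is simply connected. They argue by contradiction. Separation of variables produces a Jacobi field of critical homogeneity, a logarithmic cutoff shows that its dual $1$-form is closed and co-closed, and an analysis of homogeneous forms excludes it. More recently, Dimler \cite{D} used the Mellin transform to identify the best constant $c$ with the least eigenvalue of an operator $B^*B$ on the link, which he analyzes on its invariant subspaces. For special Lagrangian cones, the resulting formula in terms of Hodge spectra gives the bound $(n-4)^2/4$ when $n\ge5$ and the criterion $b_1(\Sigma)=0$ when $n=4$.

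In this paper, we prove the special Lagrangian theorem, with these two refinements, by estimating $Q$ directly (Theorem \ref{SL}). We start from the same second variation formula as \cite{DL,D}, and pair the first-order expressions in it with the variation itself. All derivatives cancel, and for $n\ge5$ what remains is the Hardy inequality. No Jacobi field, limit, transform or elliptic theory is involved. For $n=4$ the only further input is the Poincar\'e inequality for $1$-forms on $\Sigma$.

The September 2024 version of \cite{DL}, to which our numbering refers, also asserts that every coassociative cone is strictly stable. \emph{That assertion is false, so we do not prove it.} The complex quadric cone is a counterexample. The failure for complex cones, and the correct criterion, already appear in \cite{D}; we include short proofs of both. We then show directly that the Lawson--Osserman cone, which is the case needed for the application in \cite{DL}, satisfies the Hardy inequality with $c=1/4$. This value also follows from the eigenvalue computation of Ding and Zhang \cite{DZ}, but we need only the first eigenvalues of a circle and a round $2$-sphere. Thus our contribution lies in the proofs of Theorems \ref{SL} and \ref{LOthm}, rather than in their statements.

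\section*{Acknowledgments}
The pairing in Theorem \ref{SL} is a Rellich-type identity for the vector field $\grad\log r$. Identities of this kind for differential forms were used by Donnelly--Xavier \cite{DX} and Escobar--Freire \cite{EF}. The passage to the cylinder is standard and is also used in \cite{D}. The Jacobi field in Section \ref{complex} is taken from \cite{DL}. Lotay \cite{Lo} studied the operator $*d$ on coassociative links, including that of the Lawson--Osserman cone. The first case of Lemma \ref{gap} rests on the known principle that low eigenforms on a circle bundle with short fibers are invariant (\cite{CC,Ja}).

\section{Preliminaries}

\subsection{Definitions}
Throughout, $\Sigma\subset\mathbb{S}^{m-1}$ is a closed embedded submanifold of dimension $n-1$, not necessarily connected, and $C=\{r\sigma: r>0,\ \sigma\in\Sigma\}$. We denote the second fundamental form of $C$ by $A$, its normal connection by $\nabla^\perp$, and a local orthonormal tangent frame by $E_1,\dots,E_n$. Smooth normal fields with compact support in $C$ form the space $\Gamma_c(NC)$.

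\subsection{Stable Minimal Cones}
When $C$ is minimal, put
\begin{gather*}
Q(V,V):=\int_C\Big(|\nabla^\perp V|^2-\sum_{i,j}\langle A(E_i,E_j),V\rangle^2\Big),\\
d_0(C):=\inf_{0\ne V\in\Gamma_c(NC)}\frac{Q(V,V)}{\int_C|V|^2r^{-2}}.
\end{gather*}
We call $C$ \emph{stable} if $d_0(C)\ge0$ and \emph{strictly stable} if $d_0(C)>0$.

In \cite{DL} the infimum runs over fields on $C\cap\{r\le1\}$ that vanish on $\Sigma$ and near the vertex. This gives the same number. Indeed, such a field, extended by zero, is a $W^{1,2}$ limit of elements of $\Gamma_c(NC)$ supported in a fixed annulus. Conversely, a dilation moves any compact support into $\{r<1\}$ and preserves the quotient.

\subsection{Cylindrical Coordinates}
With $t=\log r$, the metric of $C$ is $r^2(dt^2+g_\Sigma)$. The symbols $d,\delta,*$ refer to $\Sigma$, the symbols $d_C,\delta_C$ refer to $C$, and a prime means $\partial/\partial t$. For a $p$-form $\beta$ and a $1$-form $u\,dt+v$ on $C$, where $v$ has no $dt$ component, the conformal change gives
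\begin{equation}\label{conf}
\begin{split}
|\beta|_C^2\,\vol_C&=r^{n-2p}\,|\beta|_{\mathbb{R}\times\Sigma}^2\,dt\,\vol_\Sigma,\\
\delta_C(u\,dt+v)&=-r^{-2}\big(u'+(n-2)u-\delta v\big).
\end{split}
\end{equation}
For $t$-dependent forms on $\Sigma$ with compact support, let $(\cdot,\cdot)$ and $\|\cdot\|$ be the $L^2$ product and norm of the cylinder $\mathbb{R}\times\Sigma$. Integration by parts reads
\begin{equation}\label{ibp}
(du,v)=(u,\delta v),\qquad (u',v)=-(u,v'),\qquad (u',u)=0.
\end{equation}
A subscript $\Sigma$ indicates integration over $\Sigma$ alone. For upper bounds on $d_0(C)$ we use
\begin{equation}\label{stretch}
\inf_{0\ne\varphi\in C_c^\infty(\mathbb{R})}\frac{\int(\varphi')^2\,dt}{\int\varphi^2\,dt}=0,
\end{equation}
which is seen by replacing $\varphi(t)$ with $\varphi(\epsilon t)$.

\section{Calibrations}

\begin{definition}
A \emph{calibration} on $\mathbb{R}^m$ is a closed $n$-form whose value on every orthonormal $n$-frame is at most $1$. It \emph{calibrates} an oriented $n$-dimensional submanifold if its restriction is the volume form.
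\end{definition}

By Stokes' theorem, compactly supported deformations cannot decrease the area of a calibrated submanifold (\cite{HL}). A calibrated cone is therefore minimal, with $d_0(C)\ge0$.

\section{Complex Cones}\label{complex}

If $\kappa$ is the K\"ahler form, then $\kappa^\ell/\ell!$ calibrates the complex submanifolds of complex dimension $\ell$. We recall the examples of Dimler and Lee, since one of them is needed in Section \ref{coass}.

\begin{theorem}[\cite{DL}, Theorem 4.2]\label{cx}
Suppose that $f$ is a homogeneous polynomial of degree $\ell$ on $\mathbb{C}^{\ell+1}$ with no critical point other than $0$. Then $C=f^{-1}(0)\setminus\{0\}$ carries a nonzero Jacobi field of homogeneity $1-\ell$, and $d_0(C)=0$.
\end{theorem}

\begin{proof}
Put $u=\operatorname{Re}f$. The level sets $f^{-1}(s)$, $s\in\mathbb{R}$, are complex and hence minimal. Their normal velocity $W=|\grad u|^{-2}\grad u$ at $s=0$ is thus a Jacobi field on $C$, and it has homogeneity $1-\ell$. For $\varphi=\varphi(t)$ with compact support, testing the Jacobi equation against $\varphi^2W$ gives
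\[
Q(\varphi W,\varphi W)=\int_C|\nabla\varphi|^2|W|^2=\int_C(\varphi')^2|W|^2r^{-2}.
\]
Since $n=2\ell$, the measure $|W|^2r^{-2}\vol_C$ is invariant under translation in $t$. Now apply \eqref{stretch}.
\end{proof}

\section{Special Lagrangian Cones}

\begin{definition}
A cone in $\mathbb{C}^n$ is \emph{special Lagrangian} if it is calibrated by $\operatorname{Re}(e^{-i\vartheta}dz_1\wedge\dots\wedge dz_n)$ for a constant $\vartheta\in\mathbb{R}$.
\end{definition}

Such a cone is Lagrangian (\cite{HL}), so the complex structure $J$ is a parallel isometry from $NC$ to $TC$. For $V\in\Gamma_c(NC)$ and $\alpha=(JV)^\flat$, the formula of Oh and McLean (\cite{Oh}; \cite[Theorem 3.13]{M}) is
\begin{equation}\label{oh}
Q(V,V)=\int_C|d_C\alpha|^2+|\delta_C\alpha|^2.
\end{equation}
To recall why, the Gauss equation and the total symmetry of $\langle A(\cdot,\cdot),J\cdot\rangle$ give $\Ric(JV,JV)=-\sum_{i,j}\langle A(E_i,E_j),V\rangle^2$. Hence \eqref{oh} is the integrated Bochner formula.

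\begin{theorem}\label{SL}
The following hold for a special Lagrangian cone $C\subset\mathbb{C}^n$ with link $\Sigma$.
\begin{enumerate}
\item If $n\ge5$, then $C$ is strictly stable, and $d_0(C)\ge(n-4)^2/4$.
\item If $n=4$ and $b_1(\Sigma)=0$, then $C$ is strictly stable. In particular, this applies when $\Sigma$ is simply connected.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $k=(n-4)/2$. Given $V\in\Gamma_c(NC)$ with $\int_C|V|^2r^{-2}=1$, abbreviate $Q=Q(V,V)$ and write
\[
\alpha=(JV)^\flat=r^{-k}(a\,dt+b),
\]
where $a$ is a function and $b$ is a $1$-form on $\Sigma$, both depending on $t$. Then $d_C\alpha=r^{-k}(db-dt\wedge P)$ and $\delta_C\alpha=-r^{-k-2}R$, where
\[
P=kb-b'+da,\qquad R=(k+2)a+a'-\delta b.
\]
The powers of $r$ cancel in \eqref{conf}, so the normalization and \eqref{oh} become
\begin{equation}\label{QSL}
\|a\|^2+\|b\|^2=1,\qquad Q=\|P\|^2+\|R\|^2+\|db\|^2.
\end{equation}
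Pair $P$ with $b$ and $R$ with $a$. By \eqref{ibp} the derivative terms drop out of the sum, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{key}
k+2\|a\|^2=(P,b)+(R,a)\le\sqrt{Q}.
\end{equation}
This proves (1).

In case (2) we have $k=0$. Since $\Sigma$ has no nonzero harmonic $1$-form, the Poincar\'e inequality $\lambda\|b\|^2\le\|db\|^2+\|\delta b\|^2$ holds, where $\lambda>0$ is the least eigenvalue of the Hodge Laplacian on $1$-forms of $\Sigma$. By \eqref{ibp} we have $(da,b')+(a',\delta b)=0$, so expanding the squares shows that
\[
\|\delta b\|^2\le\|da-b'\|^2+\|a'-\delta b\|^2=\|P\|^2+\|R-2a\|^2.
\]
Hence $\lambda\|b\|^2\le2Q+8\|a\|^2$. Adding $\lambda\|a\|^2$ and using \eqref{key}, we get
\[
\lambda\le2Q+\tfrac12(\lambda+8)\sqrt Q.
\]
Either $Q\ge1$, or the right side is at most $(\lambda+6)\sqrt Q$. In both cases $\sqrt Q\ge\lambda/(\lambda+6)$.
\end{proof}

Neither the constant in (1) nor the hypothesis in (2) can be improved. If $h\ne0$ is a harmonic $1$-form on $\Sigma$, take $a=0$ and $b=\varphi(t)h$ with $\|b\|=1$. Then \eqref{QSL} gives $Q=k^2+\|b'\|^2$, so $d_0(C)=(n-4)^2/4$ for $n\ge4$ by \eqref{stretch}. The Harvey--Lawson cones over tori (\cite{HL}) are examples.

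\section{Coassociative Cones}\label{coass}

We use McLean's conventions \cite{M}. With $dx^{ij}=dx^i\wedge dx^j$ and so on, consider on $\mathbb{R}^7$ the form
\[
\omega_0=dx^{567}+dx^5(dx^{12}-dx^{34})+dx^6(dx^{13}+dx^{24})+dx^7(dx^{14}-dx^{23})
\]
and its Hodge dual
\[
\tilde\omega_0=dx^{1234}-dx^{67}(dx^{12}-dx^{34})+dx^{57}(dx^{13}+dx^{24})-dx^{56}(dx^{14}-dx^{23}).
\]

\begin{definition}
A \emph{coassociative cone} is a cone calibrated by $\tilde\omega_0$.
\end{definition}

\begin{example}[The Quadric Cone]\label{quadric}
Identify $\{x^5=0\}$ with $\mathbb{C}^3$ by $z_1=x^1+ix^2$, $z_2=x^3-ix^4$, $z_3=x^6+ix^7$. The K\"ahler form is $\kappa=dx^{12}-dx^{34}+dx^{67}$, and $\tilde\omega_0$ restricts to $-\kappa^2/2$. Therefore the cone $z_1^2+z_2^2+z_3^2=0$, with its complex orientation reversed, is coassociative. For normal fields tangent to $\mathbb{C}^3$, the form $Q$ is the same in $\mathbb{R}^7$ as in $\mathbb{C}^3$. By Theorem \ref{cx} with $\ell=2$, this cone is not strictly stable. This disproves \cite[Theorem 6.4]{DL}; compare \cite[Section 1.1.1]{D}.
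\end{example}

For a coassociative cone, McLean showed that $V\mapsto\alpha_V:=(\iota_V\omega_0)|_C$ is an isomorphism from $NC$ onto the bundle of anti-self-dual $2$-forms, and that
\begin{equation}\label{mclean}
|\alpha_V|^2=2|V|^2,\qquad Q(V,V)=\int_C|d_C\alpha_V|^2\quad\text{for }V\in\Gamma_c(NC)
\end{equation}
(\cite[Section 4, Theorem 4.9]{M}). Here the monomials in an orthonormal coframe have norm one. Orient $\Sigma$ so that $dt\wedge\vol_\Sigma$ is positive on $C$, and for a $1$-form $\eta$ on $\Sigma$ put
\[
q(\eta):=\|\eta+{*d\eta}\|_\Sigma^2+\|\delta\eta\|_\Sigma^2.
\]

\begin{proposition}[cf. \cite{D}, Theorem 1.1]\label{crit}
A coassociative cone satisfies $d_0(C)=\inf\{q(\eta):\|\eta\|_\Sigma=1\}$. It is strictly stable if and only if $*d\eta=-\eta$ has no nonzero solution on $\Sigma$.
\end{proposition}

\begin{proof}
Anti-self-duality is conformally invariant, so $\alpha_V=r(dt\wedge\eta-{*\eta})$ for a $t$-dependent $1$-form $\eta$ on $\Sigma$. Every compactly supported $\eta$ arises in this way, and
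\[
d_C\alpha_V=-r\big(dt\wedge{*(\eta'+\eta+{*d\eta})}+d{*\eta}\big).
\]
Since $*d$ is symmetric and independent of $t$, we have $(\eta',\eta+{*d\eta})=0$. Thus \eqref{conf} and \eqref{mclean} give
\[
\int_C|V|^2r^{-2}=\|\eta\|^2,\qquad Q(V,V)=\|\eta'\|^2+\int_{\mathbb{R}}q(\eta)\,dt.
\]
Hence $d_0(C)\ge\inf q$. Equality follows from \eqref{stretch} on taking $\eta$ to be $\varphi(t)$ times a fixed form. Finally, $q$ is the quadratic form of the self-adjoint elliptic operator $d\delta+\delta d+2{*d}+1$, so a smooth form attains the infimum. The second claim follows, because $*d\eta=-\eta$ implies $\delta\eta=0$.
\end{proof}

In \cite[Lemma 6.3]{DL}, solutions of $*d\eta=-\eta$ are excluded by computing their Hodge Laplacian to be $-\eta$. However, $\delta=+{*d*}$ on $2$-forms in dimension three. The correct value is $+\eta$, which gives no contradiction.

\begin{example}[Lawson--Osserman Cone]
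Let $H:\mathbb{S}^3\to\mathbb{S}^2$ be the Hopf map between unit spheres. The Lawson--Osserman cone \cite{LO} has link
\[
\Sigma=\Big\{\Big(\tfrac23x,\tfrac{\sqrt5}{3}H(x)\Big):x\in\mathbb{S}^3\Big\},
\]
and it is coassociative in suitable orthonormal coordinates (\cite{HL}). If $\tau$ is the unit $1$-form along the Hopf fibers, then $g_{\mathbb{S}^3}=\tau^2+\frac14H^*g_{\mathbb{S}^2}$ and $d\tau=\pm\frac12H^*\vol_{\mathbb{S}^2}$. With $\theta=\frac23\tau$, it follows that
\[
g_\Sigma=\theta^2+\tfrac23H^*g_{\mathbb{S}^2},\qquad {*d\theta}=\pm\tfrac12\theta,\qquad\delta\theta=0.
\]
The sign will not matter. So $\Sigma$ is a circle bundle over the round $2$-sphere $S$ of radius $\sqrt{2/3}$. The unit field $\xi$ dual to $\theta$ generates an isometric circle action of period $4\pi/3$.
\end{example}

\begin{lemma}\label{gap}
On this link, every $1$-form $\eta$ with $(\eta,\theta)_\Sigma=0$ satisfies
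\[
\|d\eta\|_\Sigma^2+\|\delta\eta\|_\Sigma^2\ge\tfrac94\|\eta\|_\Sigma^2.
\]
\end{lemma}

\begin{proof}
Averaging over the circle action is an orthogonal projection that fixes $\theta$ and commutes with $d$ and $\delta$. We may therefore assume that $\eta$ either has average zero or is invariant.

Suppose that the average is zero, and put $\zeta=\mathcal{L}_\xi\eta$. Wirtinger's inequality for the period $4\pi/3$ gives $\|\zeta\|_\Sigma\ge\frac32\|\eta\|_\Sigma$. The Lie derivative $\mathcal{L}_\xi$ is skew-symmetric and commutes with $\delta$ and $\iota_\xi$, so $(\zeta,d\iota_\xi\eta)_\Sigma=-(\iota_\xi\zeta,\delta\eta)_\Sigma$. Cartan's formula then yields
\[
\|\zeta\|_\Sigma^2=\big(\zeta,\ \iota_\xi d\eta-(\delta\eta)\theta\big)_\Sigma.
\]
Since $\iota_\xi d\eta$ is pointwise orthogonal to $\theta$, the Cauchy--Schwarz inequality gives $\|\zeta\|_\Sigma^2\le\|d\eta\|_\Sigma^2+\|\delta\eta\|_\Sigma^2$, as required.

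Suppose that $\eta$ is invariant. Then $\eta=f\theta+h$, where the function $f$ and the $1$-form $h$ are pulled back from $S$, and $f$ has mean zero. We have $\delta\eta=\delta h$, which may be computed on $S$ because the fibers have constant length. From $|x+y|^2\ge\frac34|x|^2-3|y|^2$ and $|d\theta|=\frac12$ we get
\[
|d\eta|^2=|df|^2+|dh+f\,d\theta|^2\ge|df|^2-\tfrac34f^2+\tfrac34|dh|^2.
\]
The first positive eigenvalue of $S$ on functions is $3$. This is also its least eigenvalue on $1$-forms, since each of these has the form $du+{*_S\,dv}$. Hence
\[
\|d\eta\|_\Sigma^2+\|\delta\eta\|_\Sigma^2\ge\big(3-\tfrac34\big)\|f\|_\Sigma^2+\tfrac34\cdot3\,\|h\|_\Sigma^2=\tfrac94\|\eta\|_\Sigma^2.\qedhere
\]
\end{proof}

\begin{theorem}\label{LOthm}
The Lawson--Osserman cone is strictly stable, with $d_0(C)\ge1/4$.
\end{theorem}

\begin{proof}
Write a $1$-form on $\Sigma$ as $c\theta+\eta$, with $c\in\mathbb{R}$ and $(\eta,\theta)_\Sigma=0$. Since $\theta$ is a co-closed eigenform of the symmetric operator $*d$,
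\[
q(c\theta+\eta)=\big(1\pm\tfrac12\big)^2\|c\theta\|_\Sigma^2+q(\eta).
\]
The triangle inequality and Lemma \ref{gap} give
\[
\sqrt{q(\eta)}\ge\big(\|d\eta\|_\Sigma^2+\|\delta\eta\|_\Sigma^2\big)^{1/2}-\|\eta\|_\Sigma\ge\tfrac12\|\eta\|_\Sigma.
\]
Thus $q\ge\frac14\|\cdot\|_\Sigma^2$, and Proposition \ref{crit} completes the proof.
\end{proof}

The constant is optimal. By \cite[Theorem 1.1]{DZ}, the Jacobi operator of $\Sigma\subset\mathbb{S}^6$ has least eigenvalue $-15/4$, and $d_0(C)$ is this number plus $n^2/4=4$ (\cite[Section 2.1]{D}).

\begin{thebibliography}{CHS}

\bibitem[CHS]{CHS} L. Caffarelli, R. Hardt and L. Simon, \emph{Minimal surfaces with isolated singularities}, Manuscripta Math. \textbf{48} (1984), 1--18.

\bibitem[CC]{CC} B. Colbois and G. Courtois, \emph{Petites valeurs propres et classe d'Euler des $S^1$-fibr\'es}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{33} (2000), 611--645.

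\bibitem[D]{D} B. Dimler, \emph{A strict stability framework for minimal cones}, arXiv:2612.38914 (2026).

\bibitem[DL]{DL} B. Dimler and J. Lee, \emph{Strict stability of calibrated cones}, arXiv:2409.06094, version of September 2024.

\bibitem[DZ]{DZ} Q. Ding and L. Zhang, \emph{Integrability of Lawson--Osserman cone and its applications}, arXiv:2605.24916 (2026).

\bibitem[DX]{DX} H. Donnelly and F. Xavier, \emph{On the differential form spectrum of negatively curved Riemannian manifolds}, Amer. J. Math. \textbf{106} (1984), 169--185.

\bibitem[EF]{EF} J. F. Escobar and A. Freire, \emph{The differential form spectrum of manifolds of positive curvature}, Duke Math. J. \textbf{69} (1993), 1--41.

\bibitem[HL]{HL} R. Harvey and H. B. Lawson, Jr., \emph{Calibrated geometries}, Acta Math. \textbf{148} (1982), 47--157.

\bibitem[Ja]{Ja} P. Jammes, \emph{Petites valeurs propres des fibr\'es principaux en tores}, Proc. Lond. Math. Soc. (3) \textbf{112} (2016), 882--902.

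\bibitem[LO]{LO} H. B. Lawson, Jr. and R. Osserman, \emph{Non-existence, non-uniqueness and irregularity of solutions to the minimal surface system}, Acta Math. \textbf{139} (1977), 1--17.

\bibitem[Lo]{Lo} J. D. Lotay, \emph{Stability of coassociative conical singularities}, Comm. Anal. Geom. \textbf{20} (2012), 803--867.

\bibitem[M]{M} R. C. McLean, \emph{Deformations of calibrated submanifolds}, Comm. Anal. Geom. \textbf{6} (1998), 705--747.

\bibitem[Oh]{Oh} Y.-G. Oh, \emph{Second variation and stabilities of minimal Lagrangian submanifolds in K\"ahler manifolds}, Invent. Math. \textbf{101} (1990), 501--519.

\bibitem[Si]{Si} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. (2) \textbf{88} (1968), 62--105.

\end{thebibliography}

\end{document}
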